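\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\avg}{\mathbb E}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Erd\H os Sumset Theorem in Locally Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moreira, Richter and Robertson asked for a version of their sumset theorem over
the reals or in locally compact groups. We show that in a non-compact, second
countable, locally compact group, every set of positive density along a
two-sided F\o lner sequence contains a product of two closed non-compact sets.
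These sets are perfect unless the group is discrete, and in a Lie group they
have full packing dimension. In abelian groups the same holds for any number of
summands. In $\R^d$ we determine which Hausdorff and packing dimensions can be
guaranteed for two summands.
\end{abstract}

\section{Introduction}

Moreira, Richter and Robertson proved the conjecture of Erd\H os that a set of
integers of positive density contains a sum of two infinite sets. They asked
whether their theorem has a version over $\R$ or in more general locally compact
groups~\cite[Question~6.5]{MRR}. This note gives the following answer.

\begin{theorem}\label{th:main}
Let $G$ be a non-compact, second countable, locally compact group. If
$A\subset G$ has positive density, then $A\supset BC$ for some closed,
non-compact, everywhere large sets $B$ and $C$. In particular, $B$ and $C$ can be
taken perfect if $G$ is not discrete, and of packing dimension $\dim G$ if $G$ is
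a Lie group.
\end{theorem}

The terms are defined as follows. We write $|\cdot|$ for left Haar measure. A
\emph{F\o lner sequence} consists of compact sets $\Phi_N$ of positive measure
such that
$$
|g\Phi_N\triangle\Phi_N|+|\Phi_Ng\triangle\Phi_N|=o(|\Phi_N|)
\quad\text{for every }g\in G.
$$
A set $A$ has \emph{positive density} if it is measurable and
$\limsup_N|A\cap\Phi_N|/|\Phi_N|>0$ for some F\o lner sequence.

Fix a decreasing basis $(V_n)$ of open, symmetric, relatively compact
neighborhoods of the identity, and any sequence of positive numbers
$\ve_n\to0$. A relatively compact set $D$ is \emph{large} if
$$
\limsup_{n\to\infty}\ |DV_n|/\ve_n=\infty .
$$
A set $B$ is \emph{everywhere large} if $B\cap O$ is large for every relatively
compact open set $O$ that meets $B$. When $G$ is not discrete we may take
$\ve_n=|V_n|$, and then such a set has no isolated point. In a Lie group we may
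take $\ve_n=1/n$ and let $V_n$ be the ball of radius $2^{-n}$ for a left
invariant Riemannian metric. Large sets then have full upper box dimension, so
by Baire's theorem a non-empty, closed, everywhere large set has full packing
dimension (see~\cite[Chapter~3]{F}).

In abelian groups we obtain any number of summands.

\begin{theorem}\label{th:abelian}
Let $G$ and $A$ be as in Theorem~\ref{th:main}, with $G$ abelian. For every $k$
there are closed, non-compact, everywhere large sets $B_1,\dots,B_k$ with
$A\supset B_1+\dots+B_k$.
\end{theorem}

For discrete groups, Theorem~\ref{th:main} is~\cite[Theorem~1.3]{MRR}.
Theorem~\ref{th:abelian} was proved for the integers by Kra, Moreira, Richter and
Robertson~\cite{KMRR}, and for discrete abelian groups by Li and Su~\cite{LS} and
by Ackelsberg, Jamneshan and Shalom~\cite{AJS}. Applied to a coset of $\Z^d$,
these results give unbounded but countable summands in $\R^d$. On the other
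hand, it is classical that sets of positive measure contain sums of bounded
perfect sets (see~\cite{E}). The difficulty lies in getting both properties. The
set $A$ may oscillate at finer and finer scales near infinity, while each bounded
piece of $B$ has to fit with infinitely many pieces of $C$. Moreover, a
non-abelian $G$ may have neither a lattice nor a dense subgroup that is amenable
as a discrete group.

Our proofs use the splitting into compact and weakly mixing parts, as
in~\cite{MRR}, and Host's device~\cite{H} of making the Kronecker factor
continuous and then choosing a typical limit point. For Theorem~\ref{th:abelian}
we also use the cubes of~\cite{KMRR} and the inductive construction of them
in~\cite{LS}. We add two ingredients. For two factors, weak* limits of translates
of $\one_A$ suffice, although they forget the fine structure of $A$
(Theorem~\ref{th:key}). For more summands, a form of recurrence near $0$ survives
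each step of the construction of a cube (Lemma~\ref{lem:rec}). We do not treat
three or more factors in non-abelian groups.

In Euclidean space one of two summands can be made larger still.

\begin{theorem}\label{th:hausdorff}
If $A\subset\R^d$ has positive density, then $A\supset B+C$ for a closed
unbounded set $B$ of Hausdorff dimension $d$ and a perfect unbounded set $C$.
\end{theorem}

However, this gain is always at the expense of the other summand.

\begin{proposition}\label{prop:example}
For every $\ve>0$ there is a closed $\Z^d$-periodic set $A\subset\R^d$ of density
greater than $1-\ve$ with the following property. If $A\supset B+C$ and $C$ has
positive packing dimension, then $B$ has Hausdorff dimension $0$.
\end{proposition}

Hausdorff dimension never exceeds packing dimension. Hence the lower bounds on
these dimensions that can be guaranteed for two summands in $\R^d$ are exactly
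those implied by Theorem~\ref{th:main} or by Theorem~\ref{th:hausdorff}.

In Section~\ref{sec:prelim} we reduce Theorems~\ref{th:main}
and~\ref{th:hausdorff} to a statement about limits of translates, which is
established in Section~\ref{sec:main}. Sections~\ref{sec:abelian}
and~\ref{sec:example} are devoted to Theorem~\ref{th:abelian} and
Proposition~\ref{prop:example}.

\section{Preliminaries}\label{sec:prelim}

We fix a metric on $G$ and compact sets $K_1\subset K_2\subset\cdots$ whose
interiors cover $G$.

\subsection{F\o lner sequences}

Since $|\Phi_Ng|/|\Phi_N|\to1$, the group $G$ is unimodular. For every compact
set $K$ we have
$$
|\Phi_N|=\int_G\frac{|g\Phi_N\cap\Phi_N|}{|\Phi_N|}\,dg
\ \ge\ \int_K\frac{|g\Phi_N\cap\Phi_N|}{|\Phi_N|}\,dg\ \longrightarrow\ |K|,
$$
so $|\Phi_N|\to\infty$ and sets of finite measure have density zero. By
regularity, $A$ has a closed subset $A'$ with $|A\setminus A'|\le1$. After
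passing to a subsequence we may therefore assume throughout that
$$
A\text{ is closed}\qquad\text{and}\qquad
\avg_{x\in\Phi_N}\one_A(x)\to\delta>0,
$$
where $\avg_{x\in\Phi_N}$ denotes the Haar average over $\Phi_N$.

\subsection{Limits of translates}

Let $X=\{z\in L^\infty(G)\colon 0\le z\le1\}$ with the weak* topology. This space
is compact and metrizable. We fix a Borel map $(z,u)\mapsto z(u)$ from
$X\times G$ to $[0,1]$ that gives a representative of each $z$. For instance, one
can take the upper limit of the averages of $z$ over the cells containing $u$ in
a refining, generating sequence of partitions. We write $\supp z$ for the support
of the measure $z(u)\,du$.

Define continuous maps $r,\ell\colon G\to X$ by
$$
r(x)=\one_A(x\,\cdot),\qquad \ell(y)=\one_A(\cdot\,y).
$$
For every $\Psi\in L^1(G^q)$,
\begin{equation}\label{eq:tensor}
z\mapsto\int_{G^q}\Psi(c)\,z(c_1)\cdots z(c_q)\,dc
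\quad\text{is continuous on }X.
\end{equation}
Indeed, this is clear when $\Psi$ is a product of functions of one variable, and
these products span a dense subspace of $L^1(G^q)$.

\subsection{The key combinatorial result}

\begin{theorem}\label{th:key}
Assume that $\xi,\eta\in X$ satisfy, for every compact $K\subset G$,
\begin{equation}\label{eq:key}
\xi\in\overline{\{r(x)\colon x\in\supp\eta\setminus K\}}
\qquad\text{and}\qquad
\eta\in\overline{\{\ell(y)\colon y\in\supp\xi\setminus K\}}.
\end{equation}
Then the conclusion of Theorem~\ref{th:main} holds. If $G=\R^d$, so does the
conclusion of Theorem~\ref{th:hausdorff}.
\end{theorem}

\begin{proof}[Proof of the first assertion]
Call a family $(O_1,\dots,O_p;O'_1,\dots,O'_q)$ of relatively compact open sets
\emph{admissible} if the set
$$
S=\Bigl\{(b,c)\in\prod_iO_i\times\prod_jO'_j\colon\
\eta(b_i)>0,\ \xi(c_j)>0,\ b_ic_j\in A\ \text{ for all }i,j\Bigr\}
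$$
has positive measure. The empty family is admissible. Given $M\ge1$, the
following three operations can be performed while keeping the family admissible.
We describe them for the sets $O_i$; the sets $O'_j$ are handled symmetrically.

\emph{Adding a set outside $K_M$.} Let $\Psi(c)$ be the measure of
$\{b\colon(b,c)\in S\}$. The function in~\eqref{eq:tensor} is positive at $\xi$.
By~\eqref{eq:key}, the open set of $x\notin K_M$ such that
$\int\Psi(c)\prod_j\one_A(xc_j)\,dc>0$ meets $\supp\eta$. It therefore has a
relatively compact open subset $O_{p+1}$ on which $\eta$ is not almost everywhere
zero. By Fubini's theorem we can add $O_{p+1}$ to the family.

\emph{Splitting a set.} We can replace $O_1$ by finitely many open subsets in
such a way that, for some $n\ge M$,
\begin{equation}\label{eq:split}
|DV_n|>M\ve_n\quad\text{for every set $D$ meeting all these subsets.}
\end{equation}
To see this, let $y$ stand for the coordinates other than $b_1$, and let
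$S_y\subset O_1$ be the corresponding section of $S$. For some $\sigma>0$, the
set of $y$ with $|S_y|>\sigma$ has positive measure. Choose $n\ge M$ with
$M\ve_n<\sigma$, and put
$$
\Omega_m=\bigl\{x\in O_1^m\colon |x_1V_n\cup\dots\cup x_mV_n|>\sigma\bigr\}.
$$
This set is open, because translation is continuous in $L^1$. Suppose that
$|S_y|>\sigma$. Countably many sets $xV_n$ with $x\in O_1\cap\supp\one_{S_y}$
cover almost all of $S_y$. So for some $m$ the set $\Omega_m$ contains a tuple of
such points $x$, and then $\Omega_m\cap S_y^m$ has positive measure. Each
$\Omega_m$ is a countable union of open boxes. Hence, for some $m$, one such box
meets $S_y^m$ in positive measure for a set of $y$ of positive measure. We
replace $O_1$ by the $m$ sides of this box.

\emph{Shrinking a set.} The set $O_1$ is a countable union of open sets of
diameter less than $1/M$ whose closures lie in $O_1$. One of them can replace
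$O_1$.

Start from the empty family. At stage $M$, add a set outside $K_M$ on each side,
then split every set, and then shrink every set. Each set has at least one
descendant at the next stage, and each infinite chain of descendants intersects
in a single point. Let $B$ and $C$ be the closures of the sets of points so
obtained on the two sides. They are not compact.

Let $b$ and $c$ be points given by chains on the two sides. At every late stage
$M$, admissibility provides $b'$ and $c'$ within $1/M$ of $b$ and $c$ with
$b'c'\in A$. As $A$ is closed, it follows that $BC\subset A$. Finally, an open
set meeting $B$ contains one of the sets $O_i$ of stage $M$ for every large $M$,
and all the descendants of that set meet $B$. By~\eqref{eq:split}, $B$ is
everywhere large. The same applies to $C$.
\end{proof}

\begin{proof}[Proof of the second assertion]
At each stage we have a finite set $F\subset\supp\xi$ and compact sets
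$H_1,\dots,H_p$ such that $H_i+F\subset A$ and $\inf_{H_i}\eta>0$. Each $H_i$
carries a probability measure $\sigma_i$ with bounded density such that
\begin{equation}\label{eq:frostman}
\sigma_i(Q)<M_i\,n\,2^{-nd}
\quad\text{for all $n\ge1$ and all dyadic cubes $Q$ of side }2^{-n}.
\end{equation}
The constant $M_i$ is fixed when $H_i$ is first introduced.

Suppose that a sequence of probability measures on $H_i$ has uniformly bounded
densities, converging weak* to the density of $\sigma_i$. Then its terms
eventually satisfy~\eqref{eq:frostman}. Indeed, the uniform bound takes care of
all large $n$, and only finitely many other cubes meet $H_i$.

We start with $F=\emptyset$ and $p=0$. Stage $M$ has two steps.

First we add to $F$ a point $c\in\supp\xi$, outside $K_M$ and far from $F$, with
$\ell(c)$ very close to $\eta$. We replace $H_i$ by $H_i\cap(A-c)$, and
$\sigma_i$ by the normalization of $\one_A(\cdot+c)\,\eta^{-1}\sigma_i$.
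By~\eqref{eq:key} and the preceding remark, $c$ can be chosen so
that~\eqref{eq:frostman} persists.

Next, $\supp\xi$ has no isolated point, so very near each $c\in F$ we can choose
two small disjoint open balls meeting $\supp\xi$. These balls $O'_j$ form an
admissible family with no sets on the first side. Add to it a set $O_1$ outside
$K_M$, as in the first part of the proof. By Fubini's theorem there are points
$c'_j\in O'_j\cap\supp\xi$ and a compact set $H_{p+1}\subset O_1$ of positive
measure such that $\inf_{H_{p+1}}\eta>0$ and $H_{p+1}+c'_j\subset A$ for all $j$.
Give $H_{p+1}$ the normalized Lebesgue measure, and replace $F$ by the set of
points $c'_j$. For $i\le p$, replace $H_i$ by $H_i\cap\bigcap_j(A-c'_j)$ and
$\sigma_i$ by its normalized restriction. The part removed from $H_i$ has
arbitrarily small measure when the balls are close enough to the old points, so
again we can preserve~\eqref{eq:frostman}.

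At the end of stage $M$, surround the points of $F$ by disjoint closed balls of
radius less than $1/M$. Require all later choices descending from a point to lie
in the interior of its ball. The limits along chains of descendants then form an
unbounded set without isolated points; let $C$ be its closure. Let $H_i^\infty$
be the intersection of the successive versions of $H_i$, and let
$B=\bigcup_iH_i^\infty$. This union is locally finite, so $B$ is closed and
unbounded. Since $A$ is closed, $B+C\subset A$. A weak limit point of the
successive measures $\sigma_1$ is carried by $H_1^\infty$ and gives mass
$O(n2^{-nd})$ to balls of radius $2^{-n}$. By the mass distribution principle,
$B$ has Hausdorff dimension $d$.
\end{proof}

\section{Proof of Theorems~\ref{th:main} and~\ref{th:hausdorff}}\label{sec:main}

It remains to find $\xi$ and $\eta$ satisfying~\eqref{eq:key}. The setting is
symmetric under reversal of the order of multiplication, which exchanges $r$ and
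$\ell$. We argue on one side and obtain the other by this symmetry.

\subsection{Construction of two systems}

Passing to a subsequence, we assume that the distributions of $r(x)$ and of
$\ell(x)$, for $x$ uniform in $\Phi_N$, converge to measures $\mu$ and $\nu$ on
$X$. The group $G$ acts continuously on $X$ by $R_gz=z(\cdot\,g)$. We have
$\ell(gx)=R_g\ell(x)$, so $\nu$ is invariant under this action. Symmetrically,
$\mu$ is invariant under the maps $z\mapsto z(g\,\cdot)$.

By Fubini's theorem there is $u\in G$ such that $(R_g\eta)(u)=\eta(ug)$ for
almost every $g\in G$ and $\nu$-almost every $\eta$. The function
$e(\eta)=(R_{u^{-1}}\eta)(u)$ then satisfies
\begin{equation}\label{eq:e}
\eta(x)=e(R_x\eta)\quad\text{for almost every }(x,\eta).
\end{equation}

\subsection{Using the Kronecker factors}

The \emph{compact part} of a unitary representation is the closed span of its
finite dimensional subrepresentations. Decompose the compact parts of $L^2(\nu)$
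and $L^2(\mu)$ into countably many finite dimensional representations. Let $Z$ be
the closure of the image of $G$ in the product of the corresponding unitary
groups. It is a compact metrizable group, and the natural homomorphism
$\theta\colon G\to Z$ is continuous with dense image.

Write $e=e_c+e_w$, with $e_c$ in the compact part of $L^2(\nu)$ and $e_w$
orthogonal to it. Then $e_c\circ R_x=\phi(\theta(x),\cdot)$ in $L^2(\nu)$, where
$t\mapsto\phi(t,\cdot)$ is continuous from $Z$ to $L^2(\nu)$. We choose $\phi$
jointly measurable. The orthogonal complement of the compact part, tensored with
its conjugate, has no non-zero invariant vector. So the mean ergodic theorem
gives
\begin{equation}\label{eq:wm}
\avg_{x\in\Phi_N}\Bigl|\int e_w\circ R_x\cdot h\,d\nu\Bigr|^2\to0
\quad\text{for every }h\in L^2(\nu).
\end{equation}

Along a further subsequence, the distributions of $(r(x),\theta(x))$ and of
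$(\ell(x),\theta(x))$ converge to measures $\wt\mu$ and $\wt\nu$ on $X\times Z$.
Their marginals on $Z$ are invariant under $\theta(G)$, and hence equal to Haar
measure. We may also assume that
\begin{equation}\label{eq:f}
\avg_{x\in\Phi_N}\one_A(x)\,k(\theta(x))\to\int_Zf(s)k(s)\,ds
\quad\text{for every }k\in C(Z),
\end{equation}
for a function $f$ with $0\le f\le1$ and $\int f=\delta$.

We write $(\xi,t,\eta,s)$ for a point of $(X\times Z)^2$ and put
$P=\wt\mu\times\wt\nu$. By~\eqref{eq:e} and~\eqref{eq:wm}, for all
$g\in C(X\times Z)$ and $h\in L^2(\nu)$,
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\ \avg_{x\in\Phi_N}g(r(x),\theta(x))\int\eta(x)h(\eta)\,d\nu(\eta)
=\int g(\xi,t)\,\phi(t,\eta)\,h(\eta)\,dP.
\end{equation}
Taking $g,h\ge0$ shows that $0\le\phi\le1$ almost everywhere. Symmetrically,
there is a function $\psi(\xi,s)$ with values in $[0,1]$ that satisfies the
mirror image of~\eqref{eq:main}.

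\begin{lemma}\label{lem:overlap}
$\displaystyle\int\phi(t,\eta)\,\psi(\xi,s)\,dP\ge\delta^2$.
\end{lemma}

\begin{proof}
Let $k\in C(Z)$. For fixed $x$, the F\o lner property and~\eqref{eq:f} give
$$
\avg_{y\in\Phi_N}\one_A(xy)\,k(\theta(y))\to\int_Zf(\theta(x)s)\,k(s)\,ds.
$$
Integrate in $x$ against an arbitrary function in $L^1(G)$. By dominated
convergence and the definition of $\wt\nu$,
$$
\int\eta(x)k(s)\,d\wt\nu(\eta,s)=\int_Zf(\theta(x)s)\,k(s)\,ds
\quad\text{for almost every }x.
$$
The right side is a continuous function of $\theta(x)$. Apply~\eqref{eq:main}
with $g\in C(Z)$, and with $h$ equal to the conditional expectation of $k(s)$
given $\eta$ under $\wt\nu$. We obtain
$$
\iint g(t)f(ts)k(s)\,dt\,ds=\int g(t)\,\phi(t,\eta)\,k(s)\,dP .
$$
So the conditional expectation of $\phi$ given $(t,s)$ is $f(ts)$. By symmetry
the same is true of $\psi$. Given $(t,s)$, the variables $\xi$ and $\eta$ are
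independent. Therefore $\int\phi\psi\,dP=\iint f(ts)^2\,dt\,ds\ge\delta^2$.
\end{proof}

\subsection{Choosing the points $\xi$ and $\eta$}

Let $W\subset X$ be open and let $M\ge1$. Denote by $Y$ the closed set of those
$\eta\in X$ that vanish almost everywhere on $r^{-1}(W)\setminus K_M$.
In~\eqref{eq:main}, take $h=\one_Y$ and a function $g\in C(X)$ that is positive
on $W$ and zero elsewhere. The expression averaged on the left vanishes for
almost every $x\notin K_M$, so the limit is $0$. Hence $\phi(t,\eta)=0$ at
$P$-almost every point with $\xi\in W$ and $\eta\in Y$.

Let $W$ range over a countable basis and $M$ over the positive integers. At
almost every point where $\phi>0$, we find that $\supp\eta$ meets
$r^{-1}(W)\setminus K_M$ for every neighborhood $W$ of $\xi$ and every $M$. This
is the first condition in~\eqref{eq:key}. Symmetrically, the second condition
holds at almost every point where $\psi>0$. By Lemma~\ref{lem:overlap} some point
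satisfies both, and Theorem~\ref{th:key} completes the proof. \qed

\section{Proof of Theorem~\ref{th:abelian}}\label{sec:abelian}

With three summands the constraints on a new point no longer have the form
of~\eqref{eq:tensor}, so we use pointwise limits instead of weak* limits. We
write $G$ additively and fix a countable dense subgroup $\Gamma$, regarded as a
discrete group.

\subsection{Topological dynamical systems}\label{subsec:systems}

In this section a \emph{system} is a compact metric space with an action
$(T^\gamma)_{\gamma\in\Gamma}$ by homeomorphisms. Products carry the diagonal
action. We say that a point $w$ \emph{reaches} an invariant probability measure
$\lambda$ if its orbit closure contains $\supp\lambda$.

If $w$ reaches an ergodic measure $\lambda$, then $w$ is generic for $\lambda$
along some F\o lner sequence of $\Gamma$. Indeed, by the mean ergodic theorem
some $y\in\supp\lambda$ is generic along a F\o lner sequence $(F_N)$. Then $w$ is
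generic along $(F_N+\gamma_N)$ as soon as $T^{\gamma_N}w\to y$ fast enough.

A subset of $\Gamma$ that is relatively compact in $G$ has infinitely many
disjoint translates in $\Gamma$, so it has density zero along every F\o lner
sequence. Consequently, if $w$ reaches the ergodic measure $\lambda$ and $O$ is
an open set meeting $\supp\lambda$, then
\begin{equation}\label{eq:far}
\{\gamma\in\Gamma\colon T^\gamma w\in O\}\text{ is not relatively compact in }G.
\end{equation}

\subsection{Recurrence near zero}

Call a point $w$ \emph{finely recurrent} if
$\{\gamma\in\Gamma\cap V_j\colon T^\gamma w\in O\}$ is large for every $j$ and
every neighborhood $O$ of $w$. Note that largeness is invariant under
translation, and that a finite union of sets that are not large is not large. The
next lemma uses the argument behind Bergelson's intersectivity lemma~\cite{B}.

\begin{lemma}\label{lem:random}
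Let $D\subset\Gamma$ be large, and let $D'$ be a random subset of $D$ that
contains each element of $D$ with probability at least $p$. Then $D'$ is large
with probability at least $p$.
\end{lemma}

\begin{proof}
The ratio $q_n=|D'+V_n|/|D+V_n|$ lies in $[0,1]$, and its expectation is at least
$p$ by Fubini's theorem. Restrict $n$ to a sequence along which
$|D+V_n|/\ve_n\to\infty$. By Fatou's lemma $\limsup q_n$ has expectation at least
$p$, so it is positive with probability at least $p$.
\end{proof}

\begin{lemma}\label{lem:rec}
Let $w$ be finely recurrent, and let $\lambda$ be an invariant probability
measure on any system. Then $(w,w')$ is finely recurrent for $\lambda$-almost
every $w'$.
\end{lemma}

\begin{proof}
Fix $j$, an open neighborhood $O$ of $w$, and an open set $O'$ in the second
system. Put $R=\{\gamma\in\Gamma\cap V_j\colon T^\gamma w\in O\}$. Let $E$ be the
Borel set of $w'\in O'$ for which $\{\gamma\in R\colon T^\gamma w'\in O'\}$ is
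not large. Since both systems have countable bases, it suffices to prove that
$p=\lambda(E)$ is zero.

Suppose that $p>0$. We claim that
$$
D=\{\gamma\in R\colon\lambda(E\cap T^{-\gamma}E)\ge p^2/2\}
$$
is large. For every non-empty finite $S\subset R$, the set
$\bigcap_{s\in S}(R-s)$ is large, because $w$ is finely recurrent and $O$ and
$V_j$ are open. If $D$ were not large, this set would not be covered by the sets
$D-s$ with $s\in S$. We could then choose $\gamma_1,\gamma_2,\dots$ so that every
sum of consecutive terms lies in $R\setminus D$: to choose $\gamma_{m+1}$, let
$S$ consist of $0$ and the sums $\gamma_i+\dots+\gamma_m$. The infinitely many
sets $T^{-(\gamma_1+\dots+\gamma_m)}E$ would have measure $p$ and pairwise
intersections of measure less than $p^2/2$. This contradicts the Cauchy--Schwarz
inequality and proves the claim.

Apply Lemma~\ref{lem:random} to
$D'=\{\gamma\in D\colon w'\in E\cap T^{-\gamma}E\}$. For some $w'$ this set is
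large. Such a $w'$ lies in $E$, which contradicts the definition of $E$.
\end{proof}

\subsection{Choosing a first point}\label{subsec:first}

Let $\Sigma=\{0,1\}^\Gamma$ with the shift $(T^\gamma x)(s)=x(s+\gamma)$. For
$c\in G$ define $a_c\in\Sigma$ by $a_c(\gamma)=\one_A(c+\gamma)$.

For almost every $c$ the point $a_c$ is finely recurrent. To see this, let $c$ be
uniform in a compact set of positive measure, and fix $j$, a finite set
$S\subset\Gamma$ and $p<1$. By continuity of translation in $L^1$ there is
$j'\ge j$ such that, for each $\gamma\in\Gamma\cap V_{j'}$, the points
$T^\gamma a_c$ and $a_c$ agree on $S$ with probability at least $p$. The set
$\Gamma\cap V_{j'}$ is large, being dense in $V_{j'}$. Now apply
Lemma~\ref{lem:random} and let $p\to1$.

Let $(F_m)$ be a F\o lner sequence of $\Gamma$. For each $m$, the averages over
$\Phi_N$ of the function
$x\mapsto|F_m|^{-1}\sum_{\gamma\in F_m}\one_A(x+\gamma)$ tend to $\delta$, where
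$|F_m|$ is the cardinality of $F_m$. So this function exceeds $\delta/2$ on a set
of positive measure. As $\Gamma$ is dense, the translates of that set by $\Gamma$
cover almost all of $G$. Thus for almost every $c$, the average of $a_c$ exceeds
$\delta/2$ on some translate of each $F_m$.

Fix $c$ with both properties and write $a=a_c$. Take a limit of the empirical
measures of $a$ along these translates, and then a suitable ergodic component. We
obtain an ergodic measure $\lambda_0$ such that
$$
a\text{ is finely recurrent},\qquad a\text{ reaches }\lambda_0,\qquad
\lambda_0\{x\colon x(0)=1\}>0 .
$$

\subsection{The joining $\lambda'$}

The following proposition is essentially the inductive step of Li and
Su~\cite{LS}, and the stabilizer and convolution arguments at the end of its
proof are theirs. We give the proof because we need the statement for almost
every $w'$. Two continuous equivariant maps $L,U\colon Y\to Y_1$ between systems
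are \emph{matched} for $(w,\lambda)$ if $L_*\lambda=U_*\lambda$ and
$Uw\in\supp U_*\lambda$.

\begin{proposition}\label{prop:step}
Let $w\in Y$ reach an ergodic measure $\lambda$, and let finitely many pairs
$(L,U)$ matched for $(w,\lambda)$ be given. For $\lambda$-almost every $w'$, the
point $(w,w')$ reaches an ergodic self-joining $\lambda'$ of $\lambda$ such that
each pair $(L\times L,U\times U)$ is matched for $((w,w'),\lambda')$.
\end{proposition}

\begin{proof}
Let $\kappa\colon Y\to Z$ be the factor map onto the Kronecker factor of
$\lambda$. Let $\lambda=\int\lambda_z\,dz$ be the disintegration over $Z$, and
let $\wt\lambda$ be the distribution of $(y,\kappa(y))$.

As in~\cite[Proposition~6.1]{HK}, some point $(w,z_0)$ reaches $\wt\lambda$.
Indeed, the orbit closure of $(w,0)$ in $Y\times Z$ carries an ergodic measure
with first marginal $\lambda$. For this measure $\kappa(y)-z$ is almost surely a
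constant $z_0$, and we translate the second coordinate by $z_0$.

The self-joinings $\lambda^\beta=\int\lambda_z\times\lambda_{z+\beta}\,dz$ form
the ergodic decomposition of $\lambda\times\lambda$, so they are ergodic for
almost every $\beta\in Z$. We take
$$
\lambda'=\lambda^\beta\quad\text{with}\quad\beta=\kappa(w')-z_0 .
$$
Let $(w,z_0)$ be generic for $\wt\lambda$ along $(F_N)$. For $f\in C(Y)$ and
$g\in L^2(\lambda)$ we have
$$
\avg_{\gamma\in F_N}f(T^\gamma w)\,g(T^\gamma w')\ \longrightarrow\
\int f\otimes g\,d\lambda^{\kappa(w')-z_0}\quad\text{in }L^2(d\lambda(w')).
$$
When $g$ is a character of $Z$ composed with $\kappa$, this follows from
genericity. When $g$ has continuous spectrum, the right side is zero and the left
side tends to zero by Wiener's lemma. The general case follows by linearity and
density. Passing to a subsequence, $(w,w')$ is generic for $\lambda'$, and so
reaches it, for almost every $w'$.

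Now fix a matched pair $(L,U)$. Put $\tau=L_*\lambda=U_*\lambda$, and let
$\iota\colon Y_1\to Z_1$ be the factor map onto the Kronecker factor of $\tau$.
Every eigenvalue of $\tau$ is an eigenvalue of $\lambda$, so there is a
continuous, surjective, equivariant homomorphism $\pi\colon Z\to Z_1$. By
ergodicity, $\iota\circ U=\pi\circ\kappa+u$ for a constant $u$. For bounded $f$
on $Y_1$, let $\bar f$ be its conditional expectation on $Z_1$. Since
$f-\bar f\circ\iota$ has continuous spectrum, the conditional expectation of
$f\circ U$ on $Z$ is $\bar f(\pi(\cdot)+u)$. Hence
\begin{equation}\label{eq:face}
\int f\otimes g\ d(U\times U)_*\lambda^\beta
=\int_{Z_1}\bar f(\zeta)\,\bar g(\zeta+\pi(\beta))\,d\zeta .
\end{equation}
The same formula holds for $L$, so $(L\times L)_*\lambda'=(U\times U)_*\lambda'$.

It remains to check the support condition. Let $S\subset Y_1\times Z_1$ be the
support of the distribution of $(y,\iota(y))$ under $\tau$, and put
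$\zeta_0=\pi(z_0)+u$. The orbit closure of $(Uw,\zeta_0)$ contains $S$, because
$(w,z_0)$ reaches $\wt\lambda$. Since $Uw\in\supp\tau$, we have
$(Uw,\zeta_0+t)\in S$ for some $t\in Z_1$. The orbit closure of this point lies
in $S$ and contains $S+(0,t)$, so $S+(0,t)\subset S$. As $-t$ is a limit of
positive multiples of $t$, also $S-(0,t)\subset S$. Therefore
$(Uw,\zeta_0)\in S$.

Let $O\ni Uw$ and $O'$ be open subsets of $Y_1$, and take $f=\one_O$ and
$g=\one_{O'}$. By what we have just shown, $\zeta_0$ lies in the support of
$\bar f(\zeta)\,d\zeta$. Define
$$
N_0=\Bigl\{\zeta'\colon\int\bar f(\zeta)\,\bar g(\zeta+\zeta'-\zeta_0)\,d\zeta=0\Bigr\},
\qquad
h(\zeta)=\int_{N_0}\bar g(\zeta+\zeta'-\zeta_0)\,d\zeta' .
$$
The function $h$ is continuous and non-negative, and $\int\bar fh=0$. So
$\tau(O'\cap\iota^{-1}N_0)=h(\zeta_0)=0$. Since
$\pi(\beta)=\iota(Uw')-\zeta_0$, formula~\eqref{eq:face} gives
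$(U\times U)_*\lambda'(O\times O')>0$ for almost every $w'$ with $Uw'\in O'$.
Letting $O$ and $O'$ range over a countable basis, we get
$(Uw,Uw')\in\supp(U\times U)_*\lambda'$ for almost every $w'$.
\end{proof}

\subsection{Conclusion}

Let $\Sigma^{[m]}$ be the system of families $w=(w_J)_{J\subset\{1,\dots,m\}}$ of
points of $\Sigma$. For $i\le m$ put
$$
L_iw=(w_J)_{J\not\ni i},\qquad U_iw=(w_{J\cup\{i\}})_{J\not\ni i}.
$$
By induction on $m$ we construct $w\in\Sigma^{[m]}$ and an ergodic measure
$\lambda$ on $\Sigma^{[m]}$ such that:
\begin{itemize}
\item[(i)] $w_\emptyset=a$, and $w_{\{1,\dots,m\}}(0)=1$ if $m\ge1$;
\item[(ii)] $w$ reaches $\lambda$, and each coordinate of $\lambda$ has
distribution $\lambda_0$;
\item[(iii)] $(L_i,U_i)$ is matched for $(w,\lambda)$ for every $i\le m$;
\item[(iv)] $w$ is finely recurrent.
\end{itemize}
For $m=0$ take $a$ and $\lambda_0$. To pass from $m$ to $m+1$, identify
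$\Sigma^{[m+1]}$ with $\Sigma^{[m]}\times\Sigma^{[m]}$ by means of
$(L_{m+1},U_{m+1})$. The condition $w'_{\{1,\dots,m\}}(0)=1$ has positive
$\lambda$-measure. So we can choose $w'\in\supp\lambda$ that satisfies it
together with the conclusions of Lemma~\ref{lem:rec} and
Proposition~\ref{prop:step}. Then $(w,w')$ and $\lambda'$ satisfy (i)--(iv). In
particular the new pair $(L_{m+1},U_{m+1})$ is matched, because $\lambda'$ is a
self-joining of $\lambda$ and $w'\in\supp\lambda$.

Take $m=k$. Call a tuple of finite sets $D_1,\dots,D_k\subset\Gamma$ \emph{good}
if
$$
w_J(s)=1\quad\text{for every }J\subset\{1,\dots,k\}
\text{ and every }s\in\sum_{j\notin J}D_j ,
$$
where a sum over no indices is $\{0\}$. By (i), the tuple of empty sets is good.
Given a good tuple, an index $i$ and $M\ge1$, we can enlarge $D_i$ in two ways
while keeping the tuple good.

First, we can add a point $\gamma\notin K_M$. The new requirements are
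$w_J(s+\gamma)=1$ for $J\not\ni i$ and $s\in\sum_{j\notin J\cup\{i\}}D_j$. For
these $J$ and $s$ we know that $w_{J\cup\{i\}}(s)=1$, so it suffices that
$T^\gamma L_iw$ be close to $U_iw$. By (ii) and (iii), $L_iw$ reaches an ergodic
measure whose support contains $U_iw$. Thus~\eqref{eq:far} provides $\gamma$.

Second, we can add $D_i+D$ for any finite set $D$ of elements $\gamma$ with
$T^\gamma w$ close enough to $w$. By (iv), we can choose such a set
$D\subset V_M$ with $|D+V_n|>M\ve_n$ for some $n\ge M$.

At stage $M$, perform both operations for $i=1,\dots,k$ in turn. Let $B_i$ be the
closure in $G$ of the union of the successive sets $D_i$. The first operation
makes $B_i$ non-compact, and the second makes it everywhere large. The conditions
with $J=\emptyset$ say that $c+D_1+\dots+D_k\subset A$, where $c$ is the point
chosen in Section~\ref{subsec:first}. Since $A$ is closed,
$(c+B_1)+B_2+\dots+B_k\subset A$. \qed

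\section{Proof of Proposition~\ref{prop:example}}\label{sec:example}

We use a standard union bound at each dyadic scale. Form a random subset of
$(\Z/2^n\Z)^d$ by including each element independently with probability $n^{-2}$.
Consider the pairs of subsets $S,T$ with $n^4$ elements each for which $S+T$ has
$n^8$ elements. There are at most $2^{2dn^5}$ such pairs, and each sumset misses
the random set with probability at most $e^{-n^6}$. By Markov's inequality, for
all large $n$ there is therefore a set $E_n$ of density at most $2n^{-2}$ that
meets all these sumsets.

It follows that $E_n$ meets $S+T$ whenever $S$ and $T$ both have at least
$n^{12}$ elements. Indeed, take $S'\subset S$ with $n^4$ elements, and choose
$n^4$ points of $T$ one at a time so that the corresponding translates of $S'$
are disjoint. This is possible because each choice excludes at most $n^8$ points.

Regard $E_n$ as a periodic subset of $\Z^d$ and put
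$$
A=\R^d\setminus\bigcup_{n\ge n_0}2^{-n}\bigl(E_n+(-1,2)^d\bigr).
$$
This set is closed and $\Z^d$-periodic. Its density is at least
$1-2\cdot3^d\sum_{n\ge n_0}n^{-2}$, which exceeds $1-\ve$ when $n_0$ is large.

Suppose that $B+C\subset A$ and that $C$ has positive packing dimension. Both
dimensions are countably stable, so we may assume that $B$ and $C$ are bounded.
Let $S_n$ and $T_n$ be their images under $x\mapsto\lfloor2^nx\rfloor\bmod2^n$.
Up to a constant factor, the sizes of these sets are the numbers of dyadic cubes
of side $2^{-n}$ that meet $B$ and $C$. For $n\ge n_0$ the sumset $S_n+T_n$
misses $E_n$, by the definition of $A$. Since $C$ has positive upper box
dimension, $T_n$ has at least $n^{12}$ elements for infinitely many $n$. For
these $n$ the set $S_n$ has fewer than $n^{12}$ elements. So $B$ has lower box
dimension $0$, and hence Hausdorff dimension $0$. \qed

\end{document}
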